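\documentclass[12pt]{article}
\usepackage[margin=2.25cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem*{remark}{\bf Remark}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\title{Judicious partitions of uniform hypergraphs\\ and the Bollob\'as--Thomason conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A conjecture of Bollob\'as and Thomason asks for a partition of any $r$-uniform hypergraph with $m$ edges into $r$ classes, each meeting at least $rm/(2r-1)$ edges. We obtain the bound $6rm/(13r-7)>0.461m$ for all $r$, where the best previous bound for large $r$ was $(11-\sqrt{13})m/18<0.411m$. We also prove the conjectured bound when $r$ is large and no single vertex attains it. This reduces the weighted form of the conjecture to finitely many values of $r$.
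\end{abstract}

\section{Introduction}

A classical partitioning problem has one objective function. Max-Cut is the standard example, and Edwards \cite{Edwards} showed that a graph with $m$ edges always has a cut of size at least $m/2+(\sqrt{8m+1}-1)/8$. A \emph{judicious} partitioning problem places a demand on all classes at once. For instance, Bollob\'as and Scott \cite{BS1999} found a bipartition of any such graph with at most $m/4+(\sqrt{8m+1}-1)/16$ edges inside either class; see \cite{BS1997} for related results on hypergraphs.

Here the demand is that each class should meet many edges. Given a hypergraph $H$ and a vertex set $X$, we write $d_H(X)$ for the number of edges that intersect $X$, counted with weights if $H$ is weighted. The central problem is the following.

\begin{conjecture}[Bollob\'as and Thomason, see \cite{BRT1993,BS2000}]\label{conj}
The vertices of an $r$-uniform hypergraph $H$ with $m$ edges can be partitioned into classes $V_1,\ldots,V_r$ with $d_H(V_i)\ge rm/(2r-1)$ for all $i$.
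\end{conjecture}

The complete $r$-uniform hypergraph on $2r-1$ vertices shows that no larger constant is possible. The case $r=2$ is classical. Haslegrave \cite{H2012} settled the case $r=3$, for which stronger asymptotic bounds are due to Ma and Yu \cite{MY} and to Spink and Tiba \cite{ST}. Lin and Zeng \cite{LZ1} verified the case $r=4$ for simple hypergraphs with sufficiently many edges.

For arbitrary $r$, the first lower bound was about $0.21m$, by Bollob\'as, Reed and Thomason \cite{BRT1993}. It was raised to $0.27m$ by Bollob\'as and Scott \cite{BS2000}, to $rm/(3r-4)$ for $r\ge4$ by Haslegrave \cite{H2014}, and to $(11-\sqrt{13})m/18\approx0.4108m$ by Lin and Zeng \cite{LZ2}. Our first theorem improves these general bounds. Throughout, a \emph{weighted} hypergraph is finite and has nonnegative edge weights summing to $1$.

\begin{theorem}\label{thm:all}
Let $r\ge2$. Every weighted $r$-uniform hypergraph $H$ has a partition $V(H)=V_1\cup\cdots\cup V_r$ in which, for each $i$,
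\[
d_H(V_i)\ge\frac{6r}{13r-7}>\frac6{13}.
\]
\end{theorem}

\begin{corollary}
Every $r$-uniform hypergraph with $m$ edges has an $r$-partition in which each class meets at least $6rm/(13r-7)$ edges.
\end{corollary}

Our second theorem reaches the conjectured constant.

\begin{theorem}\label{thm:large}
There is an absolute constant $r_0$ with the following property. If $r\ge r_0$ and at most $r-r_0$ vertices of a weighted $r$-uniform hypergraph $H$ have degree at least $r/(2r-1)$, then $H$ has a partition $V(H)=V_1\cup\cdots\cup V_r$ in which, for each $i$,
\[
d_H(V_i)\ge\frac r{2r-1}.
\]
\end{theorem}

\begin{corollary}\label{cor:finite}
If Conjecture~\ref{conj} holds for weighted hypergraphs when $r\le r_0$, then it holds for weighted hypergraphs for every $r$.
\end{corollary}

\begin{remark}
The bound of Theorem~\ref{thm:all} exceeds those of \cite{H2014,LZ2} for every $r\ge4$, and is at least $1/2$ for $r\le7$. The constant in Theorem~\ref{thm:large} is sharp: add a disjoint edge of tiny weight to the complete hypergraph on $2r-1$ vertices. We do not prove Conjecture~\ref{conj} in full, and we do not compute $r_0$. Note that adding a new vertex to every edge embeds the problem for $r-1$ in the problem for $r$. So without its degree condition, Theorem~\ref{thm:large} would give the bound $1/2$ for all small $r$ as well.
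\end{remark}

Section~\ref{sec:greedy} presents the algorithm behind Theorem~\ref{thm:all}. It gives each vertex to the unsatisfied class that gains most from it, and is analysed by summing the gains available to a class that stays unsatisfied. Boehmer \cite{Boehmer} uses this rule and this count for max-min allocation, and a similar count appears in \cite{H2014}. The new ingredient is a reserve of vertices of large degree, used to extract vertices from classes that are already complete. Sections~\ref{sec:near} and~\ref{sec:far} give a stability argument for Theorem~\ref{thm:large}, and Section~\ref{sec:proof} completes the proofs.

\section{A greedy algorithm with a reserve}\label{sec:greedy}

Let $H$ be a weighted $r$-uniform hypergraph with vertex set $V$ and weight function $w$. We discard edges of weight zero and isolated vertices, write $d=d_H$, and denote the maximum degree by $\Delta(H)$. For $X\subseteq V$, let $E_X$ be the set of edges meeting $X$, so that $d(X)=w(E_X)$. We write $X+v$ and $X-v$ for adding and deleting a vertex, and put
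\[
D(X)=\sum_{v\in X}d(v),\qquad d(v\mid T)=d(T+v)-d(T),\qquad z_T(X)=\sum_{v\in X}d(v\mid T).
\]
Each edge missing $T$ is counted $r$ times in $z_T(V)$, so
\begin{equation}\label{eq:count}
z_T(V)=r\bigl(1-d(T)\bigr).
\end{equation}
Given a target $c$, a set $X$ is \emph{good} if $d(X)\ge c$ and \emph{bad} otherwise. It always suffices to find $r$ disjoint good sets.

\begin{lemma}\label{lem:greedy}
If $\Delta(H)<c\le 6r/(13r-7)$, then $H$ has $r$ disjoint good sets.
\end{lemma}

\subsection{Configurations}

We maintain a partition of $V$ into $k$ \emph{open} classes, $r-k$ \emph{closed} classes, a \emph{reserve} of $k$ vertices, and a \emph{pile}. A vertex is \emph{light} if its degree is at most that of every reserve vertex. A list $(v_1,\ldots,v_n)$ of distinct vertices is \emph{greedy} if
\[
d(v_i\mid S)\le d(v_i\mid\{v_1,\ldots,v_{i-1}\})\qquad\text{for all $i$ and all open classes $S$.}
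\]
Sublists of greedy lists are greedy, and a greedy list $X$ satisfies $z_S(X)\le d(X)$ for every open class $S$. During the algorithm the reserve only shrinks, no new open class is created, and a class only grows while it is open. Hence light vertices stay light and greedy lists stay greedy.

We call the partition a \emph{configuration} if each open class is a bad greedy list, all vertices in the open classes and the pile are light, and each closed class is a good set of one of two types.
\begin{itemize}
\item \emph{Type A}: a greedy list which is a minimal good set, and in which every vertex except possibly the last is light.
\item \emph{Type B}: a set $F+x$, where $x$ is light, $F$ is a nonempty bad greedy list in which every vertex except possibly the last is light, and
\begin{equation}\label{eq:B}
d(u\mid F-u)>d(x\mid S)+c/6\qquad\text{for all $u\in F$ and all open classes $S$.}
\end{equation}
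\end{itemize}
These properties of a closed class also persist in time.

To \emph{place} a vertex $v$, append it to an open class $S$ that maximizes $d(v\mid S)$. If $S+v$ is good, replace it by a minimal good sublist, declare this sublist closed, and move the other vertices of $S$ to the pile. The new closed class has $v$ as its last vertex and is of type A, whether or not $v$ is light.

\subsection{The exchange}

In a configuration with $k\ge1$, let $T$ be an open class minimizing $d(T)$, and let $s$ be a reserve vertex of least degree. Put $\rho=c-d(T)$ and $z=z_T$. Placing a vertex $v$ with $z(v)\ge\rho$ closes a class, because the chosen class $S$ satisfies $d(S)+d(v\mid S)\ge d(T)+z(v)\ge c$.

\begin{claim}\label{clm:exchange}
Suppose that $d(s\mid S)<\rho$ for every open class $S$, and that a closed class $C$ has $z(C)=c+\rho+\xi$ with $\xi>c/6$. Then there is $v\in C$ with $z(v)>\rho$ such that $C-v+s$ is a good set of type B.
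\end{claim}

\begin{proof}
\emph{Case 1: $C=(v_1,\ldots,v_{n+1})$ is of type A.} Here $n\ge1$, since $\Delta(H)<c$. For each $v\in C$ we have $z(C-v)\le d(C-v)<c$, and so $z(v)>\rho$. If $C-v+s$ is good, then it is of type B with $F=C-v$ and $x=s$. Indeed, by minimality each $u\in F$ satisfies
\[
d(u\mid F-u)\ge d(u\mid C-u)>d(C)-c\ge z(C)-c>\rho+c/6.
\]
Assume therefore that $C-v+s$ is bad for every $v\in C$. We shall show that $c>6\xi$, a contradiction.

Let $G_i$ be the set of edges containing $v_i$ but no earlier vertex of $C$. Put
\[
Y_i=E_{v_i}\setminus(G_i\cup E_T),\qquad Y=\bigcup_iY_i,\qquad a_i=w(G_i\cap E_T\cap E_s),\qquad b_i=\min\{a_i,w(Y_i)\}.
\]
Also put $\tau=\sum_ib_i$, $b=b_{n+1}$ and $\kappa=d(C+s)-c$. Note that $b\le\tau$, $b\le w(Y)$ and $\kappa\ge\xi$. As $C$ is greedy,
\[
w(G_i)-z(v_i)=w(G_i\cap E_T)-w(Y_i)\ge0,
\]
and it follows that $a_i-b_i\le w(G_i)-z(v_i)$. Thus $\sum_ia_i\le\tau+d(C)-z(C)$. An edge containing $s$ misses $T$, misses $C$, or meets both, so
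\begin{equation}\label{eq:s}
d(s)\le z(s)+d(s\mid C)+\sum_ia_i<\rho+d(C+s)-z(C)+\tau=\kappa-\xi+\tau.
\end{equation}

Let $P_i$ be the set of edges that meet $C+s$ in $v_i$ alone. Our assumption gives $w(P_i)>\kappa$. Every edge of $Y$ misses $T$ and contains at least two vertices of $C$. Hence the sets $P_1,\ldots,P_{n+1}$, $Y$ and $E_C\cap E_T\cap E_s$ are disjoint subsets of $E_C$. Their total weight is at most $d(C)\le c+\kappa$, whence
\begin{equation}\label{eq:lower}
c>n\xi+\tau+b.
\end{equation}
For $i\le n$ the vertex $v_i$ is light, so $d(s)\ge d(v_i)>\kappa+b_i+w(E_{v_i}\cap Y)$. By \eqref{eq:s},
\[
\tau-\xi>b_i+w(E_{v_i}\cap Y)=b_i+w(Y_i)+w(G_i\cap Y)\ge2b_i+w(G_i\cap Y).
\]
Every edge of $Y$ lies in some $G_i$ with $i\le n$. Summing over $i\le n$ therefore gives $n(\tau-\xi)>2(\tau-b)+b$, that is,
\begin{equation}\label{eq:upper}
n\xi<(n-2)\tau+b.
\end{equation}
This is impossible for $n=1$. For $n=2$ it gives $\tau+b\ge2b>4\xi$, so $c>6\xi$ by \eqref{eq:lower}. For $n\ge3$, \eqref{eq:lower} and \eqref{eq:upper} give
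\[
c>\Bigl(n+\frac n{n-2}\Bigr)\xi=\Bigl(6+\frac{(n-3)(n-4)}{n-2}\Bigr)\xi\ge6\xi.
\]

\emph{Case 2: $C=F+x$ is of type B.} Since $z(F)\le d(F)<c$, we have $z(x)>\rho+\xi$. If $F+s$ is good, we may take $v=x$; condition \eqref{eq:B} passes from $x$ to $s$ because $d(s\mid S)<\rho<z(x)$.

Suppose that $F+s$ is bad. By \eqref{eq:B}, each $u\in F$ has $d(u\mid F-u)>z(x)+c/6>c/3$, so $|F|\le2$. Let $y$ be the weight of the edges containing two vertices of $F$, and let $a=w(E_F\cap E_T)$. Then
\[
z(F)\le d(F)-a+y,\qquad d(s)\le z(s)+d(s\mid F)+a<\rho+c-d(F)+a.
\]
Adding these yields $\xi<z(x)+y-d(s)$. If $|F|=1$, then $y=0$ and $d(s)\ge d(x)\ge z(x)$. If $|F|=2$, then the first vertex $u$ of $F$ is light, and $d(s)\ge d(u)=d(u\mid F-u)+y>z(x)+y$. Either way $\xi<0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:greedy}]
Start with $r$ empty open classes, with $r$ vertices of largest degree in the reserve, and with all other vertices in the pile. While $k\ge1$, perform the first of the following steps that applies.
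\begin{enumerate}
\item If the pile is nonempty, place one of its vertices. Should this close a class, move a reserve vertex of least degree to the pile.
\item If some reserve vertex can be placed so as to close a class, place it in this way.
\item If a closed class $C$ has $z(C)>7c/6+\rho$, take $v$ from Claim~\ref{clm:exchange}, replace $C$ by $C-v+s$, and place $v$. This closes a class.
\end{enumerate}
When step 2 does not apply, each reserve vertex $u$ satisfies
\begin{equation}\label{eq:reserve}
d(u\mid S)\le d(u\mid S')<c-d(S')\le\rho
\end{equation}
for every open class $S$, where $S'$ is an open class maximizing $d(u\mid S')$. So the claim is applicable in step 3. Each step produces a configuration, and either decreases $k$ or keeps $k$ and shrinks the pile. Thus the algorithm stops.

Suppose that it stops with $k\ge1$. The pile is then empty, each reserve vertex $u$ has $z(u)<\rho$ by \eqref{eq:reserve}, and each closed class $C$ has $z(C)\le7c/6+\rho$. Moreover $z(T)=0$, and $z(S)\le d(S)<c$ for the other open classes. By \eqref{eq:count},
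\[
r(1-c+\rho)<k\rho+(k-1)c+(r-k)\Bigl(\frac{7c}6+\rho\Bigr)\le r\rho+\frac76(r-1)c.
\]
Hence $6r<(13r-7)c$, contrary to the hypothesis. So the algorithm ends with $r$ closed classes.
\end{proof}

\section{Hypergraphs close to the extremal structures}\label{sec:near}

In this section and the next, $c=r/(2r-1)$. A \emph{failing sequence} consists of weighted $r$-uniform hypergraphs $H=H_r$, for infinitely many $r$, each having $\Delta(H)<c$ and no $r$ disjoint good sets. Our aim is to show that there is no failing sequence. Asymptotic notation refers to $r\to\infty$ along the sequence, and $r$ is always assumed large. We write
\[
N_X(e)=|e\cap X|,\qquad \av f=\sum_ew(e)f(e).
\]
Two structures require separate treatment.
\begin{itemize}
\item[(E1)] For every fixed $\gamma>0$, the vertices of degree less than $1/2-\gamma$ have total degree $o(r)$.
\item[(E2)] There is a set $A$ of edges with $w(A)=1/2+o(1)$ such that at least $(1-o(1))r$ vertices $v$ satisfy $w(E_v\mathbin\triangle A)=o(1)$, uniformly in $v$.
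\end{itemize}

\subsection{Almost all degrees close to one half}

Put $\Pi(X)=\av{\binom{N_X}2}$. The second Bonferroni inequality gives, for disjoint $T$ and $X$,
\begin{equation}\label{eq:bonf}
d(T\cup X)-d(T)\ge z_T(X)-\Pi(X).
\end{equation}

\begin{lemma}\label{lem:E1}
No failing sequence satisfies \textup{(E1)}.
\end{lemma}

\begin{proof}
Suppose that one does, and fix $\mu=1/100$ and $\eta=1/1000$. Call a vertex \emph{big} if its degree is at least $c-\eta$, \emph{small} if its degree is less than $\mu$, and \emph{medium} otherwise. By (E1), the small vertices have total degree $o(r)$, there are $o(r)$ medium vertices, and there are at least $(2-o(1))r$ big vertices. Let $n$ be the number of vertices that are not small, and let $q=\max\{2r-n,0\}=o(r)$.

\medskip\noindent\emph{Step 1.} We find $q$ disjoint good sets $b_i+X_i$, where $b_i$ is big, $X_i$ consists of small vertices, and
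\begin{equation}\label{eq:tails}
D(X_i)\le2\mu,\qquad \Pi(X_i)\le c-d(b_i).
\end{equation}
Suppose that $j<q$ such sets have been found. Let $B$ and $R$ be the sets of unused big and unused small vertices, and let $g$ be the number of medium vertices. Put $t=2r-1-|B|=(q-1)+g+j$. Since $D(V)=r=(2r-1)c$,
\[
D(B)+D(R)\ge(2r-1)c-g(c-\eta)-j(c+2\mu)\ge|B|c+\eta t.
\]
For $b\in B$ and $X\subseteq R$, let $f_b(X)=z_b(X)-\Pi(X)$. Form $X$ by taking each vertex of $R$ independently with probability $1/r$. Using $N_B\le r-N_R$ and $|B|\le2r$, we get
\[
\mathbb E\sum_{b\in B}f_b(X)=\av{\frac{N_R(|B|-N_B)}r-\frac{|B|N_R(N_R-1)}{2r^2}}
\ge\frac{|B|-r+1}rD(R)\ge D(R)-\eta t,
\]
where the last step uses $D(R)\le\eta r$. Hence $f_b(X)\ge c-d(b)$ for some pair $(b,X)$. Choose such a pair with $D(X)$ least. By \eqref{eq:bonf}, $b+X$ is good, so $X\ne\varnothing$. Minimality and the identity
\[
\sum_{v\in X}f_b(X-v)=(|X|-1)f_b(X)+\Pi(X)
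\]
give $\Pi(X)<c-d(b)\le\eta$.

If $D(X)>2\mu$, take $X'\subseteq X$ with $\mu\le D(X')<2\mu$. We have $\sum_{b'\in B}z_{b'}(X')\ge(|B|-r)D(X')$ and $|B|\ge3r/2$. Thus some $b'\in B$ has $f_{b'}(X')\ge\mu/3-\eta\ge c-d(b')$, contradicting the choice of $(b,X)$. So \eqref{eq:tails} holds, and Step 1 is complete.

\medskip\noindent\emph{Step 2.} At least $2(r-q)$ big or medium vertices remain. Among them choose a largest family $M$ of disjoint good pairs and, subject to this, cover as many medium vertices as possible. Put $k=r-q-|M|$. Then $k\ge1$, and at least $2k$ of these vertices are not covered by $M$; call them \emph{exposed}.

Every exposed vertex is big. Indeed, let $a$ be exposed and medium. If $b$ is big and $\{a,b\}$ is bad, then $w(E_a\cap E_b)>d(a)-\eta\ge0.9d(a)$, which can happen for at most $10r/9$ vertices $b$. So $a$ forms a good pair with at least $r/2$ big vertices. None of them is exposed, so all but $o(r)$ of them are paired in $M$ with another big vertex. We could therefore cover $a$ in place of a big vertex, a contradiction.

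Call a big or medium vertex \emph{far} if it forms a good set with each exposed vertex, and \emph{near} otherwise. Exposed vertices are near, and no pair of $M$ consists of two far vertices, by the maximality of $M$. If $v$ is near and $a$ is exposed, then for a suitable exposed $a'$,
\begin{equation}\label{eq:near}
d(v\mid a)\le d(v\mid a')+d(a'\mid a)<2\eta.
\end{equation}
The pairs of $M$ and the sets $b_i+X_i$ form $r-k$ good classes. Call one of them \emph{flexible} if it has the form $u+X$ with $u$ far. In that case $X$ is a single near vertex or one of the $X_i$, and $\Pi(X)\le c-d(u)$.

Choose distinct exposed vertices $a_1,\ldots,a_k,a_1',\ldots,a_k'$. The \emph{partners} are the singletons $\{a_i'\}$ and the sets $X$ from the flexible classes. Start with $T_i=\{a_i\}$, and call $T_i$ \emph{finished} if $T_i\cup X$ is good for at least $k$ partners $X$. An unfinished set is bad. Go through the remaining exposed and small vertices, adding each vertex $v$ to an unfinished $T_i$ that maximizes $d(v\mid T_i)$, for as long as there is one.

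If all the $T_i$ become finished, complete them with distinct partners. Each flexible class that loses its set $X$ can be repaired with an unused $a_i'$. This gives $r$ disjoint good sets, which is impossible.

So some $T=T_i$ is unfinished at the end. Put $\rho=c-d(T)$ and $z=z_T$. By \eqref{eq:tails} and \eqref{eq:near}, every partner $X$ has $z(X)\le2\mu$, and every class that is not flexible has $z$-value less than $c$. If $T\cup X$ is bad, then $z(X)<\rho+\Pi(X)$ by \eqref{eq:bonf}. Thus $z(u+X)<c+\rho$ for flexible classes and $z(a_j')<\rho$, except that for at most $k-1$ partners these bounds must be increased by $2\mu$. Finally, for $j\ne i$ the greedy rule gives
\[
z(T_j)\le z(a_j)+d(T_j)-d(a_j)\le2\eta+\eta+\mu\le2\mu,
\]
since each vertex added to $T_j$ joined a bad set and increased $d(T_j)$ by less than $\mu$. Now \eqref{eq:count} yields
\[
r(1-c+\rho)<(r-k)(c+\rho)+k\rho+4\mu(k-1).
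\]
Hence $r<(2r-k)c+4\mu(k-1)\le(2r-1)c=r$, a contradiction.
\end{proof}

\subsection{Many nearly identical vertices}

The next lemma rests on an averaging inequality for cross-dependent families, for which see Frankl \cite{Frankl}. We give a direct proof of the form we need.

\begin{lemma}\label{lem:deck}
Let $W,B_1,\ldots,B_r$ be disjoint vertex sets, and let $h_1,\ldots,h_r$ be nonnegative nonincreasing set functions with $\sum_ih_i(B_i)\le1$. Suppose that
\begin{equation}\label{eq:drift}
\sum_{v\in W}\bigl(h_i(T)-h_i(T+v)\bigr)\ge1
\end{equation}
for every $i$ and every bad $T$ with $B_i\subseteq T\subseteq B_i\cup W$. Then there are $r$ disjoint good sets.
\end{lemma}

\begin{proof}
By \eqref{eq:drift}, each $B_i\cup W$ is good. For an ordering $\sigma$ of $W$, let $\tau_i(\sigma)$ be the length of the shortest initial segment whose union with $B_i$ is good. Reveal a uniformly random ordering one vertex at a time. Until time $\tau_i$, each new vertex lowers $h_i$ by at least $1/|W|$ in conditional expectation. Thus $\mathbb E\tau_i\le|W|h_i(B_i)$.

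Let $\varphi_i(\sigma)$ be obtained by reversing this initial segment and moving it to the end. Reading $\varphi_i(\sigma)$ backwards recovers the segment, so $\varphi_i$ is a bijection. If $\sigma_1$ is uniformly random and $\sigma_{i+1}=\varphi_i(\sigma_i)$, then every $\sigma_i$ is uniformly random. So $\sum_i\tau_i(\sigma_i)\le|W|$ for some $\sigma_1$, and then the $r$ segments are disjoint.
\end{proof}

\begin{lemma}\label{lem:E2}
No failing sequence satisfies \textup{(E2)}.
\end{lemma}

\begin{proof}
Suppose that one does. By Lemma~\ref{lem:E1} we may pass to a subsequence and fix $0<\gamma\le1/4$ such that the vertices of degree less than $1/2-\gamma$ have total degree at least $\gamma r$. Put $\mu=\gamma^2/7$. Choose $(1-o(1))r$, and at most $r$, of the vertices given by (E2), and call them \emph{typical}.

Let $X$ consist of all vertices $v$ with $w(E_v\cap A)\ge\mu$ if there are at most $r$ of them. Otherwise let $X$ consist of $r$ of them, including the typical ones. Put $W=V\setminus X$ and $k=r-|X|=o(r)$. With $\overline A$ denoting the complement of $A$, we have
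\begin{equation}\label{eq:sides}
\av{N_W\mathbf 1_A}=o(r),\qquad\av{(r-N_W)\mathbf 1_{\overline A}}=o(r).
\end{equation}
We apply Lemma~\ref{lem:deck}, taking as the $B_i$ the singletons of $X$ and $k$ empty sets.

\emph{Typical vertices.} For a typical vertex $b$, use
\[
h(T)=\frac{\max\{c+\mu-d(T),0\}}{(1+3\gamma^2)\mu r}.
\]
If $T\ni b$ is bad, then $w(E_T\cap\overline A)=o(1)$, so $\sum_{v\in W}(d(v)-d(v\mid T))=o(r)$ by \eqref{eq:sides}. Adding $v$ lowers the numerator of $h$ by at least
\[
\min\{d(v\mid T),\mu\}\ge\frac{\mu\,d(v\mid T)}{\max\{d(v),\mu\}}.
\]
Now $D(W)=r/2+o(r)$, and vertices of degree less than $1/2-\gamma$ contribute at least $\gamma r-o(r)$ to $D(W)$. The decreases therefore sum to at least
\[
\mu\Bigl(\frac r{2c}+\gamma r\Bigl(\frac1{1/2-\gamma}-\frac1c\Bigr)\Bigr)-o(r)\ge(1+4\gamma^2)\mu r-o(r).
\]
So \eqref{eq:drift} holds. Also $h(b)=(1+o(1))/((1+3\gamma^2)r)\le(1-\gamma^2)/r$.

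\emph{Other vertices of $X$.} Put $u(T)=w(\overline A\setminus E_T)$, and use $h'(T)=3u(T)/(\mu r)$. By \eqref{eq:sides}, the function $h'$ satisfies \eqref{eq:drift} whenever $u(T)\ge\mu/2$. This is the case for every bad $T$ containing a vertex of $X$. These $o(r)$ vertices contribute $o(1)$ to $\sum_ih_i(B_i)$.

\emph{Empty sets.} Suppose that $k\ge1$, and use $h'+h''$, where
\[
h''(T)=\int_{-2\mu}^{\max\{c-d(T),\,-2\mu\}}\frac{dx}{\max\{k/3,\,rx\}}.
\]
It remains to check \eqref{eq:drift} for a bad $T$ with $u(T)<\mu/2$. Put $\rho=c-d(T)$. Each $v\in W$ has $w(E_v\cap A)<\mu$, so $d(v\mid T)<2\mu$. Since $N_W\ge k$, we have $z_T(W)\ge k(1-c)\ge k/3$. Since $D(W)\ge r-(r-1)c=rc$, we also have $z_T(W)\ge D(W)-rd(T)\ge r\rho$. The integrand is nonincreasing, so the decreases of $h''$ sum to at least $z_T(W)/\max\{k/3,r\rho\}\ge1$. The $k$ empty sets contribute at most
\[
6\mu+\frac kr\Bigl(1+\ln\frac{3r}k+\frac3\mu\Bigr)=6\mu+o(1).
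\]

Altogether $\sum_ih_i(B_i)\le1-\gamma^2+6\mu+o(1)<1$. Lemma~\ref{lem:deck} gives $r$ disjoint good sets, a contradiction.
\end{proof}

\section{Hypergraphs far from the extremal structures}\label{sec:far}

We now build the classes one at a time, choosing each to be cheap for suitable vertex prices. Call a set $S$ \emph{thin} if
\[
d(S)\ge c+r^{-1/2}\av{N_S^2}.
\]
A thin set is good and has $\av{N_S^2}\le\sqrt r$. For prices $y(v)\ge0$ we write $y(S)=\sum_{v\in S}y(v)$. In the next proof, one layer of expensive vertices pays for the rounding error of the cheaper ones, as in the rounding method of Shmoys and Tardos \cite{ShT}.

\begin{lemma}\label{lem:price}
For each member of a failing sequence, let $W\subseteq V$, let $y$ be nonnegative prices on $W$, and let $1\le k\le\ell\le2r$ be integers. Suppose that every thin set $S\subseteq W$ has $y(S)>y(W)/k$.
\begin{enumerate}
\item[\textup{(a)}] We have $\av{\min\{N_W,\ell\}}\le(k+\ell)/2+o(r)$.
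\item[\textup{(b)}] If $k=\ell=r+o(r)$ and $D(W)=r-o(r)$, then a subsequence satisfies \textup{(E1)} or \textup{(E2)}.
\end{enumerate}
\end{lemma}

\begin{proof}
Rescale so that $y(W)<k$ and every thin subset of $W$ has price greater than $1$. By adding dummy vertices of price $0$ that lie in no edge, we may assume that $|W|>k+\ell$. Order $W$ by decreasing price. Let $B_1$ be the first $k$ vertices, $B_2$ the next $\ell$, and $Z$ the rest. Let $\eta$ be the lowest price in $B_2$. For $v\in B_1\cup B_2$, put
\[
p_v=\frac{\max\{1-y(v)-\eta,0\}}R,\qquad\text{where }R=k-y(B_1\cup B_2)>y(Z).
\]
Since $y(B_2)\ge k\eta$, we have $\sum_{v\in B_1}p_v\ge1$. Let $p=\max_{v\in B_1}p_v$. Then $1/k\le p\le1/R$, and $p_v\ge p$ for $v\in B_2$.

For each $v\in B_1\cup B_2$ we define a random set $S_v\subseteq Z$, which is empty if $p_v=0$. Otherwise, represent the vertices of $Z$, in order, by consecutive intervals of length $\min\{p_v,r^{-0.9}\}$ starting at $0$. Choose a uniform point independently from each of $[0,1),[1,2),\ldots$, and let $S_v$ consist of the vertices whose intervals contain a chosen point. As the prices decrease, $y(S_v)\le\eta+p_vy(Z)\le1-y(v)$, so $v+S_v$ is not thin.

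For an edge $e$, the number of chosen points in the intervals of its vertices is a sum of independent Bernoulli variables with mean $\min\{p_v,r^{-0.9}\}N_Z(e)\le r^{0.1}$. Its second moment is $O(r^{0.2})$. Consequently, for every $v\in B_1\cup B_2$,
\begin{equation}\label{eq:half}
\mathbb E\,d(v+S_v)\le1/2+o(1).
\end{equation}

Fix $e$, and write $N_i=N_{B_i}(e)$. Let $t=t(e)$ be $\min\{N_Z(e),\ell-N_1-N_2\}$ if this is at least $r^{0.95}$, and $0$ otherwise. Then $N_1+N_2+t\ge\min\{N_W(e),\ell\}-r^{0.95}$, and $S_v$ meets $e$ with probability at least $1-\exp(-p_vt)-o(1)$. Put $\delta(x)=1/(1+x)-\exp(-x)$, which is positive for $x>0$. If $t>0$, then $|B_2\setminus e|\ge N_1+t$, and so
\[
\sum_{v\in(B_1\cup B_2)\setminus e}\bigl(1-\exp(-p_vt)\bigr)
\ge\frac{(1-pN_1)t}{1+pt}+\frac{(N_1+t)pt}{1+pt}+t\delta(pt)=t+t\delta(pt).
\]
The sets $v+S_v$ with $v\in e$ meet $e$ as well. Summing \eqref{eq:half} over $v$, we conclude that
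\begin{equation}\label{eq:price}
\av{\min\{N_W,\ell\}}+\av{t\,\delta(pt)}\le(k+\ell)/2+o(r).
\end{equation}
This proves (a).

Assume the hypotheses of (b). Then $t\ge N_Z-o(r)$, and \eqref{eq:price} gives $\av{t\,\delta(pt)}=o(r)$. If $D(Z)=o(r)$, then the $(2+o(1))r$ vertices of $B_1\cup B_2$, each of degree less than $c$, have total degree $r-o(r)$. This implies (E1).

Otherwise, pass to a subsequence on which $D(Z)\ge\gamma r$ for a fixed $\gamma>0$. Then $t\ge\gamma r/3$ on edges of total weight at least $\gamma/2$. Since $p\ge1/k$ and $\av{t\,\delta(pt)}=o(r)$, we must have $pr\to\infty$. Hence $y(Z)<R\le1/p=o(r)$.

Observe that every $U\subseteq W$ with $y(U)=o(r)$ has a subset $S$ with
\begin{equation}\label{eq:sample}
y(S)=o(1),\qquad\av{N_S^2}=o(\sqrt r),\qquad z_S(U)=o(r).
\end{equation}
Indeed, take each vertex of $U$ independently with probability $\theta/r$, where $\theta\to\infty$ slowly. The three expectations are at most $\theta y(U)/r$, $\theta+\theta^2$ and $r/\theta$, and Markov's inequality applies.

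Choose $S$ as in \eqref{eq:sample} for $U=Z$. As $D(Z)\le rd(S)+z_S(Z)$, we have $d(S)\ge\gamma-o(1)$. Let $X=\{v\in W:y(v)>1-y(S)\}$, so that $|X|\le r+o(r)$, and put $x=|X\cap(B_1\cup B_2)|$. For $v\in W\setminus X$ the set $S+v$ is not thin, so $d(S+v)\le c+o(1)$. By \eqref{eq:count},
\[
r\bigl(1-d(S)\bigr)\le xc+(2k-x)\bigl(c-d(S)\bigr)+o(r).
\]
This simplifies to $(r-x)d(S)\le o(r)$. Therefore $|X|=r+o(r)$ and $y(W\setminus X)=o(r)$.

Finally, choose $S'$ as in \eqref{eq:sample} for $U=W\setminus X$, and let $A$ be the set of edges missing $S'$. Since $S'$ is not thin, $w(A)\ge1/2-o(1)$. Also $z_{S'}(V\setminus X)=o(r)$, so
\[
\sum_{v\in X}w(E_v\cap A)=rw(A)-o(r).
\]
There are $r+o(r)$ terms, and all degrees are less than $c$. It follows that $w(A)=1/2+o(1)$ and that $w(E_v\mathbin\triangle A)=o(1)$ for all but $o(r)$ vertices of $X$. This is (E2).
\end{proof}

To keep the edges evenly used, we employ a quadratic potential in the manner of Blackwell \cite{Blackwell}.

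\begin{lemma}\label{lem:none}
There is no failing sequence.
\end{lemma}

\begin{proof}
Suppose that there is one. By Lemmas~\ref{lem:E1} and~\ref{lem:E2}, no subsequence satisfies (E1) or (E2). Hence there is $0<\varepsilon<1/2$ such that, for all large $r$ in the sequence, the following holds.
\begin{itemize}
\item[$(*)$] If $D(W)\ge(1-\varepsilon)r$, then for any nonnegative prices there is a thin set $S\subseteq W$ with $y(S)\le(1-\varepsilon)y(W)/r$.
\end{itemize}
For otherwise $(*)$ would fail along a subsequence with values $\varepsilon_r\to0$, and we could apply Lemma~\ref{lem:price}(b) with $k=\ell=\lceil r/(1-\varepsilon_r)\rceil$.

Let $\beta_i=1-\varepsilon$ for $i\le\lfloor\varepsilon r/2\rfloor$ and $\beta_i=1+\varepsilon^2/4$ otherwise. Put $m_j=\beta_1+\cdots+\beta_j$, so that $m_r\le r-\varepsilon^2r/5$. We construct disjoint thin sets $S_1,\ldots,S_r$ such that the functions
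\[
\zeta_j=\max\{N_{S_1\cup\cdots\cup S_j}-m_j,\,0\}
\]
satisfy $\av{\zeta_j^2}\le j(\sqrt r+4)$.

Suppose that $S_1,\ldots,S_j$ have been found, where $0\le j<r$, and let $W$ be the set of unused vertices. Then $\av{\zeta_j}=O(r^{3/4})$ and $N_W\ge r-m_j-\zeta_j$. Set $y(v)=\av{\zeta_j\mathbf 1_{E_v}}$. Wherever $\zeta_j>0$ we have $N_W<r-m_j$, so $y(W)\le(r-m_j)\av{\zeta_j}$. We claim that some thin set $S\subseteq W$ satisfies
\begin{equation}\label{eq:cheap}
\av{\zeta_jN_S}=y(S)\le\beta_{j+1}\av{\zeta_j}.
\end{equation}

If $j<\lfloor\varepsilon r/2\rfloor$, then $D(W)\ge r-m_j-o(r)\ge(1-\varepsilon)r$, and $(*)$ provides $S$. Otherwise, put $\ell=\lceil r-m_j\rceil$ and $k=\lceil\ell/\beta_{j+1}\rceil$. If no thin set satisfies \eqref{eq:cheap}, then Lemma~\ref{lem:price}(a) gives
\[
\ell-o(r)\le\av{\min\{N_W,\ell\}}\le(k+\ell)/2+o(r).
\]
This is impossible for large $r$, since $\ell\ge\varepsilon^2r/5$ forces $\ell-k=\Omega(r)$. The claim follows.

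Take $S_{j+1}=S$. Pointwise $\zeta_{j+1}\le|\zeta_j+N_S-\beta_{j+1}|$, so \eqref{eq:cheap} yields
\[
\av{\zeta_{j+1}^2}\le\av{\zeta_j^2}+\av{(N_S-\beta_{j+1})^2}\le\av{\zeta_j^2}+\sqrt r+4.
\]
The construction thus produces $r$ disjoint good sets, a contradiction.
\end{proof}

\section{Proofs of the partition theorems}\label{sec:proof}

We use the usual reduction for a vertex $v$ of large degree \cite{H2014,LZ2}. Replace each edge of $H$ by one of its $(r-1)$-subsets avoiding $v$, adding the weights of edges that become equal. The result $H'$ is a weighted $(r-1)$-uniform hypergraph with $d_{H'}(X)\le d_H(X)$ for all $X\subseteq V-v$. So if $d_H(v)\ge c$, then $\{v\}$ and any $r-1$ disjoint good sets of $H'$ form $r$ disjoint good sets of $H$.

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Let $c=6r/(13r-7)$, which decreases with $r$. We use induction, the case $r=1$ being trivial. If some vertex has degree at least $c$, apply the reduction and the induction hypothesis. If not, apply Lemma~\ref{lem:greedy}.
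\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
By Lemma~\ref{lem:none}, there is $r_0$ such that the conclusion holds whenever $r\ge r_0$ and $\Delta(H)<r/(2r-1)$. In general, suppose that $t\le r-r_0$ vertices have degree at least $r/(2r-1)$. Make each of them a class and apply the reduction $t$ times. We obtain a weighted $r'$-uniform hypergraph with $r'=r-t\ge r_0$ and maximum degree less than $r/(2r-1)\le r'/(2r'-1)$. It supplies the other $r'$ classes.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:finite}]
Use induction on $r>r_0$. If some vertex has degree at least $r/(2r-1)$, apply the reduction. Otherwise apply Theorem~\ref{thm:large}.
\end{proof}

\end{document}
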